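\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ee}[1]{{\rm e}^{#1}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\vx}{{\bf x}}
\newcommand{\vy}{{\bf y}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cN}{{\cal N}}
\newcommand{\QED}{\hfill$\square$}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{.4cm}

\begin{center}
{\Large \bf Langmann's identities for the elliptic Calogero-Sutherland
model from one contour integral}
\end{center}

\begin{abstract}
We give a short proof of Langmann's kernel function identities for the
elliptic Calogero-Sutherland (eCS) model, for all particle numbers and
with the exact constants. We integrate the cube of a meromorphic
function with one simple pole at each particle around a period
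rectangle. The residues give the Hamiltonian, and the boundary gives
the derivative with respect to the imaginary period. The proof starts
from the infinite product defining the theta function and needs only
the residue theorem and the orthogonality of sine functions. The
three-term identity and the heat equation, on which the earlier direct
proofs rest, are not used; both follow from the result.
\bigskip

\noindent MSC-class: 81Q80, 33E05
\end{abstract}

\section{Background and result}
For $N$ particles on a circle and a coupling parameter $\lambda>0$, the
elliptic Calogero-Sutherland (eCS) Hamiltonian \cite{C,Su,OP} is
\begin{equation}\label{eCS}
H_{\lambda,N}(\vx)=-\sum_{j=1}^N\frac{\partial^2}{\partial x_j^2}
+2\lambda(\lambda-1)\sum_{1\le j<k\le N}V(x_j-x_k),
\end{equation}
where
\begin{equation}\label{V}
V(z)=\sum_{\ell\in\Z}\frac1{4\sin^2[(z+\ii\beta\ell)/2]},\qquad \beta>0,
\end{equation}
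differs by a constant from the Weierstrass function $\wp$ with periods
$2\pi$ and $\ii\beta$. Langmann \cite{Lrem} found two families of
identities which link two such Hamiltonians. They involve the theta
function
\begin{equation}\label{tet}
\theta(z)=\sin(z/2)\prod_{\ell=1}^\infty
\bigl(1-2q^{2\ell}\cos z+q^{4\ell}\bigr),\qquad q=\ee{-\beta/2},
\end{equation}
and the constants
\begin{equation}\label{c01}
c_0=\frac1{12}-\sum_{n=1}^\infty\frac{2q^{2n}}{(1-q^{2n})^2}
=\frac1{12}-\sum_{n=1}^\infty\frac1{2\sinh^2(n\beta/2)},
\qquad c_1=\frac1{12}.
\end{equation}
Our purpose is to give a simpler proof of his result, which reads as
follows.

\bigskip

\noindent{\bf Theorem} (Langmann \cite{Lrem}){\bf :} {\it Let
$N,M\ge0$ be integers, $\vx\in\C^N$ and $\vy\in\C^M$. The function
\begin{equation}\label{F}
F_{N,M}(\vx;\vy)=\frac{\prod_{1\le j<k\le N}\theta(x_k-x_j)^\lambda
\prod_{1\le j<k\le M}\theta(y_j-y_k)^\lambda}
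{\prod_{j=1}^N\prod_{k=1}^M\theta(x_j-y_k)^\lambda}
\end{equation}
satisfies
\begin{equation}\label{id1}
\Bigl[H_{\lambda,N}(\vx)-H_{\lambda,M}(\vy)
+2(N-M)\lambda\frac{\partial}{\partial\beta}-c_{N,M}\Bigr]F_{N,M}(\vx;\vy)=0,
\end{equation}
where
\begin{align}
c_{N,M}={}&\lambda^2\bigl[N(N-1)-M(M-1)\bigr]c_0\nonumber\\
&+(N-M)\lambda^2\bigl[N(N-1)+M(M-1)-2NM\bigr]c_1. \label{cNM}
\end{align}
The function
\begin{equation}\label{tF}
\tilde F_{N,M}(\vx;\vy)=\prod_{1\le j<k\le N}\theta(x_k-x_j)^\lambda
\prod_{1\le j<k\le M}\theta(y_j-y_k)^{1/\lambda}
\prod_{j=1}^N\prod_{k=1}^M\theta(x_j-y_k)
\end{equation}
satisfies
\begin{equation}\label{id2}
\Bigl[H_{\lambda,N}(\vx)+\lambda H_{1/\lambda,M}(\vy)
+2(\lambda N+M)\frac{\partial}{\partial\beta}-\tilde c_{N,M}\Bigr]
\tilde F_{N,M}(\vx;\vy)=0,
\end{equation}
where
\begin{align}
\tilde c_{N,M}={}&\bigl[\lambda^2N(N-1)+M(M-1)/\lambda
+(1+\lambda)NM\bigr]c_0\nonumber\\
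&+(\lambda N+M)\bigl[\lambda N(N-1)+M(M-1)/\lambda+2NM\bigr]c_1.
\label{tcNM}
\end{align}
}

\noindent{\em Remark 1.1:} As usual, the identities are understood at
points where no two coordinates are congruent modulo
$\Lambda=2\pi\Z+\ii\beta\Z$, with the powers defined by local branches
of $\log\theta$. A change of branch, or of the sign of the argument of
some $\theta$, multiplies the functions by a constant and so does not
affect the identities. Our proof works for all complex
$\lambda\neq0$. \QED

\bigskip

Two proofs of the Theorem are given in \cite{Lrem}. One uses the
quantum field theory of anyons constructed in \cite{Lqft}, and the
other is a direct computation. The simplest proof we know in the
literature is Langmann's later one \cite{Lsrc}. There both identities
are obtained from a single ``source identity'' for particles with
arbitrary masses, whose trigonometric case is due to Sen \cite{Sen}.
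The direct proofs in \cite{Lrem,Lsrc} sort the second derivatives into
two-body and three-body terms. They then apply two classical results:
the three-term identity of Frobenius and Stickelberger, and the heat
equation for the Jacobi function $\vartheta_1$. The same two results
are used for a kernel identity in the recent paper \cite{Ko}.

We take the formulation with masses from \cite{Sen,Lsrc} and replace
the proof. Our observation is that the Hamiltonian, applied to the
product of theta functions, produces the sum of the residues of $u^3$
for one explicit meromorphic function $u$. The same sum can then be
read off from the values of $u$ on two horizontal lines.

Section~2 contains the proof, apart from the expansions of the product
\eqref{tet} that it uses, which are derived in Appendix~A. No result
from the literature on elliptic functions is assumed. In Section~3 we
compare the argument with earlier work and credit related ideas.

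\section{Contour integral derivation}

\noindent{\bf Expansions of the theta function.} Put
\[
\phi(z)=\frac{\partial}{\partial z}\log\theta(z),\qquad
g(z)=\frac{\partial}{\partial\beta}\log\theta(z).
\]
Both functions are meromorphic in $z$ and holomorphic outside
$\Lambda$, and $\phi$ is odd and $2\pi$-periodic. Termwise
differentiation of the logarithm of \eqref{tet} gives (see Appendix~A)
\begin{gather}
\phi'(z)=-V(z),\qquad
\phi(z)=\frac1z-c_0z+O(z^3)\quad(z\to0),\label{local}\\
\phi\Bigl(t\pm\frac{\ii\beta}2\Bigr)=\mp\frac{\ii}2
+\sum_{n=1}^\infty\frac{\sin nt}{\sinh(n\beta/2)},\qquad
g(t)=\sum_{n=1}^\infty\frac{\cos nt}{2\sinh^2(n\beta/2)}
\qquad(t\in\R).\label{fourier}
\end{gather}
In particular, $g(0)=c_1-c_0$.

\bigskip

\noindent{\bf The identity with masses.} Let $m_1,\dots,m_\cN$ be
non-zero complex numbers, write $p_s=\sum_Jm_J^s$, and define
\begin{gather}
\Phi=\prod_{J<K}\theta(X_J-X_K)^{\lambda m_Jm_K},\label{Phi}\\
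\cH=-\sum_J\frac1{m_J}\frac{\partial^2}{\partial X_J^2}
+\sum_{J<K}\lambda(m_J+m_K)(\lambda m_Jm_K-1)V(X_J-X_K).\label{cH}
\end{gather}
We prove the source identity of \cite{Lsrc},
\begin{equation}\label{source}
\Bigl[\cH+2\lambda p_1\frac{\partial}{\partial\beta}\Bigr]\Phi
=\lambda^2\bigl[(p_1p_2-p_3)c_0+p_1(p_1^2-p_2)c_1\bigr]\Phi .
\end{equation}
After division by $\Phi$, both sides are meromorphic functions on
$\C^\cN$. It therefore suffices to consider real
$0<X_1<\dots<X_\cN<2\pi$. Let $R$ be the rectangle with corners
$\pm\ii\beta/2$ and $2\pi\pm\ii\beta/2$. We compute
\begin{equation}\label{I}
I=\frac1{2\pi\ii}\oint_{\partial R}\frac{u(z)^3}3\,\dd z,\qquad
u(z)=\sum_Jm_J\,\phi(z-X_J),
\end{equation}
in two ways.

\bigskip

\noindent{\bf The residues.} Set
\[
A_J=\sum_{K\ne J}m_K\,\phi(X_J-X_K),\qquad
B_J=\sum_{K\ne J}m_K\,V(X_J-X_K).
\]
Then $\partial\Phi/\partial X_J=\lambda m_JA_J\Phi$ and
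$\partial A_J/\partial X_J=-B_J$, and the potential in \eqref{cH}
equals $\sum_J(\lambda^2m_J^2-\lambda)B_J$. Hence
\begin{equation}\label{HPhi}
\frac{\cH\Phi}{\Phi}=\lambda^2\sum_J\bigl(m_J^2B_J-m_JA_J^2\bigr).
\end{equation}
The only poles of $u$ in $R$ are the points $X_J$. By \eqref{local},
\[
u(X_J+\varepsilon)=\frac{m_J}{\varepsilon}+A_J-(B_J+c_0m_J)\varepsilon
+O(\varepsilon^2),
\]
so the residue of $u^3/3$ at $X_J$ is $m_JA_J^2-m_J^2B_J-c_0m_J^3$.
Summing over $J$ and using \eqref{HPhi}, we get
\begin{equation}\label{I1}
I=-\frac{\cH\Phi}{\lambda^2\Phi}-c_0p_3 .
\end{equation}

\bigskip

\noindent{\bf The boundary.} The vertical sides of $R$ cancel by
periodicity. On the horizontal sides, \eqref{fourier} gives
\[
u\Bigl(t\pm\frac{\ii\beta}2\Bigr)=w(t)\mp\frac{\ii p_1}2,\qquad
w(t)=\sum_Jm_J\sum_{n=1}^\infty\frac{\sin n(t-X_J)}{\sinh(n\beta/2)}.
\]
The terms $w^3$ cancel between the lower and the upper side:
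\[
I=\frac1{6\pi\ii}\int_0^{2\pi}\Bigl[\Bigl(w+\frac{\ii p_1}2\Bigr)^3
-\Bigl(w-\frac{\ii p_1}2\Bigr)^3\Bigr]\dd t
=\frac{p_1}{2\pi}\int_0^{2\pi}w^2\,\dd t-\frac{p_1^3}{12}.
\]
For $n,k\geq1$, the mean of $\sin n(t-a)\sin k(t-b)$ over a period is
$\frac12\delta_{nk}\cos n(a-b)$. The series for $w$ converges
absolutely and uniformly, so the mean of $w^2$ is given by the series
for $g$ in \eqref{fourier}:
\[
\frac1{2\pi}\int_0^{2\pi}w^2\,\dd t=\sum_{J,K}m_Jm_K\,g(X_J-X_K)
=\frac2{\lambda\Phi}\frac{\partial\Phi}{\partial\beta}+(c_1-c_0)p_2,
\]
where the last term comes from $J=K$. Thus
\begin{equation}\label{I2}
I=\frac{2p_1}{\lambda\Phi}\frac{\partial\Phi}{\partial\beta}
+(c_1-c_0)p_1p_2-c_1p_1^3 .
\end{equation}
Equating \eqref{I1} and \eqref{I2} gives \eqref{source}.

\bigskip

\noindent{\bf Derivation of the identities in Eqs.\ \eqref{id1} and
\eqref{id2}.} As in \cite{Lsrc}, take
$(X_1,\dots,X_\cN)=(\vx,\vy)$, and give each $x_j$ the mass $1$ and
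each $y_k$ the mass $\mu$. The coefficient of $V(x_j-y_k)$ in
\eqref{cH} is $\lambda(1+\mu)(\lambda\mu-1)$, which vanishes for
$\mu=-1$ and for $\mu=1/\lambda$. In general $p_1=N+\mu M$ and
\begin{align*}
p_1p_2-p_3&=N(N-1)+\mu^3M(M-1)+\mu(1+\mu)NM,\\
p_1^2-p_2&=N(N-1)+\mu^2M(M-1)+2\mu NM.
\end{align*}
For $\mu=-1$ we have $\cH=H_{\lambda,N}(\vx)-H_{\lambda,M}(\vy)$, the
function $\Phi$ is a constant multiple of $F_{N,M}$, and
\eqref{source} is \eqref{id1} with the constant \eqref{cNM}. For
$\mu=1/\lambda$ we have
$\cH=H_{\lambda,N}(\vx)+\lambda H_{1/\lambda,M}(\vy)$, the function
$\Phi$ is a constant multiple of $\tilde F_{N,M}$, and \eqref{source}
is \eqref{id2} with the constant \eqref{tcNM}. This proves the
Theorem. \QED

\section{Conclusions}
The proof in \cite{Lsrc} takes as input the relation $\phi'=-V$
together with
\begin{gather}
V(x)-\phi(x)^2+2g(x)=c_0+2c_1,\label{heat}\\
\phi(x)\phi(y)+\phi(y)\phi(z)+\phi(z)\phi(x)=3c_1-g(x)-g(y)-g(z)
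\quad(x+y+z=0).\label{three}
\end{gather}
These are the heat equation and the three-term identity, and each
needs a proof of its own. In \cite{Lrem}, Eq.\ \eqref{heat} is derived
from the equality of the series and the product for $\vartheta_1$,
that is, from Jacobi's triple product identity, and an identity between
Lambert series is used to find $c_1=1/12$. For the three-term identity
the reader is referred to a separate argument in \cite{Lsol}.

The proof in Section~2 needs none of this, and it never separates
two-body from three-body terms. It also leaves no constant to be
determined afterwards, as an argument by Liouville's theorem would.
Eqs.\ \eqref{heat} and \eqref{three} become consequences. Indeed, by
\eqref{HPhi}, Eq.\ \eqref{source} divided by $\lambda^2\Phi$ is an
identity between cubic polynomials in the masses. The coefficient of
$m_1^2m_2$ is \eqref{heat}, and the coefficient of $m_1m_2m_3$ is
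\eqref{three}. The proof also accounts for the factor $p_1$ in front of
the $\beta$-derivative: the jump of $u$ across the rectangle is
$-\ii p_1$. If $p_1=0$, then $u$ is elliptic, and \eqref{source} just
says that the residues of $u^3$ add up to zero.

Several related ideas are known. The kernel and source identities for
the elliptic Ruijsenaars operators in \cite{KNS,AHL} rest on a
classical identity which expresses the vanishing of the residue sum of
an elliptic function. They require the balancing condition $p_1=0$ and
contain no $\beta$-derivative. Meromorphic fields with poles at the
particles are standard in the hydrodynamic description of the
Calogero-Sutherland model \cite{ABW,SAX}. That a period integral of a
squared current yields a derivative with respect to the modulus is
familiar from the Ward identities on the torus \cite{EO,KM}. Finally,
the integrals of $u^3$ and $w^2$ can be viewed as scalar counterparts
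of the cubic and quadratic operators $\check W^3$ and $\check W^2$ in
the field theory derivation of \cite{Lrem}. To our knowledge, the
derivation of \eqref{source} for arbitrary $p_1$ from the single
integral \eqref{I} is new.

\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
\section*{Appendix A: Expansions of the theta function}
The product \eqref{tet} converges locally uniformly for $z\in\C$ and
${\rm Re}\,\beta>0$, so it may be differentiated logarithmically in
both variables. Clearly $\theta(-z)=\theta(z+2\pi)=-\theta(z)$, so
$\phi$ is odd and $2\pi$-periodic. The $\ell$-th factor of the product
can be written in two ways,
\begin{equation}\label{factor}
4q^{2\ell}\sin\frac{z+\ii\beta\ell}2\,\sin\frac{z-\ii\beta\ell}2
=(1-q^{2\ell}\ee{\ii z})(1-q^{2\ell}\ee{-\ii z}).
\end{equation}

\bigskip

\noindent{\bf A.1 Derivation of Eq.\ \eqref{local}.} The left side of
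\eqref{factor} shows that the zero set of $\theta$ is $\Lambda$. Since
$(\log\sin(z/2))''=-1/[4\sin^2(z/2)]$, it also shows that $\phi'=-V$.
The term $\ell=0$ in \eqref{V} is $z^{-2}+\frac1{12}+O(z^2)$. The sum
of the other terms is even and takes the value
$-\sum_{\ell\ge1}1/[2\sinh^2(\ell\beta/2)]$ at $z=0$. Hence
$V(z)=z^{-2}+c_0+O(z^2)$. Integrating, and using that $\phi$ is odd,
gives the expansion in \eqref{local}.

\bigskip

\noindent{\bf A.2 Derivation of Eq.\ \eqref{fourier}.} For
$|{\rm Im}\,z|<\beta$, expand the logarithm of the right side of
\eqref{factor} as a power series and sum the geometric series in
$\ell$. The double series converges absolutely and locally uniformly,
and we get
\begin{equation}\label{log}
\log\theta(z)=\log\sin\frac z2
-\sum_{n=1}^\infty\frac{2\cos nz}{n(\ee{n\beta}-1)}.
\end{equation}
The $\beta$-derivative of \eqref{log} is the series for $g$. In the
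$z$-derivative put $z=t+\ii\beta/2$, so that $\ee{\ii z}=q\ee{\ii t}$
and $\frac12\cot\frac z2=-\frac\ii2-\ii\sum_{n\ge1}q^n\ee{\ii nt}$.
This gives
\[
\phi\Bigl(t+\frac{\ii\beta}2\Bigr)
=-\frac\ii2-\ii\sum_{n=1}^\infty\Bigl[q^n\ee{\ii nt}
+\frac{q^n\ee{\ii nt}-q^{-n}\ee{-\ii nt}}{q^{-2n}-1}\Bigr]
=-\frac\ii2+\sum_{n=1}^\infty\frac{\sin nt}{\sinh(n\beta/2)}.
\]
The formula for $\phi(t-\ii\beta/2)$ follows because $\phi$ is odd.

\begin{thebibliography}{ABW}

\bibitem[ABW]{ABW} Abanov A.G., Bettelheim E. and Wiegmann P.:
Integrable hydrodynamics of Calogero-Sutherland model: bidirectional
Benjamin-Ono equation, {\tt arXiv:0810.5327}

\bibitem[AHL]{AHL} Atai F., Halln\"as M. and Langmann E.: Source
identities and kernel functions for deformed (quantum) Ruijsenaars
models, {\tt arXiv:1311.4433}

\bibitem[C]{C} Calogero F.: Solution of the one-dimensional $N$-body
problems with quadratic and/or inversely quadratic pair potentials,
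{\em J.\ Math.\ Phys.} {\bf 12}, 419 (1971)

\bibitem[EO]{EO} Eguchi T. and Ooguri H.: Conformal and current
algebras on a general Riemann surface, {\em Nucl.\ Phys.\ B}
{\bf 282}, 308 (1987)

\bibitem[KM]{KM} Kang N.-G. and Makarov N.G.: Calculus of conformal
fields on a compact Riemann surface, {\tt arXiv:1708.07361}

\bibitem[KNS]{KNS} Komori Y., Noumi M. and Shiraishi J.: Kernel
functions for difference operators of Ruijsenaars type and their
applications, {\em SIGMA} {\bf 5}, 054 (2009)

\bibitem[Ko]{Ko} Koroteev P.: The diamond of integrability,
{\tt arXiv:2612.14966}

\bibitem[L1]{Lqft} Langmann E.: Second quantization of the elliptic
Calogero-Sutherland model, {\em Comm.\ Math.\ Phys.} {\bf 247}, 321
(2004) [{\tt math-ph/0102005}]

\bibitem[L2]{Lrem} Langmann E.: Remarkable identities related to the
(quantum) elliptic Calogero-Sutherland model, {\em J.\ Math.\ Phys.}
{\bf 47}, 022101 (2006) [{\tt math-ph/0406061}]

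\bibitem[L3]{Lsrc} Langmann E.: Source identity and kernel functions
for elliptic Calogero-Sutherland type systems, {\em Lett.\ Math.\
Phys.} {\bf 94}, 63 (2010) [{\tt arXiv:1003.0857}]

\bibitem[L4]{Lsol} Langmann E.: Explicit solution of the (quantum)
elliptic Calogero-Sutherland model, {\em Ann.\ Henri Poincar\'e}
{\bf 15}, 755 (2014) [{\tt math-ph/0401029}]

\bibitem[OP]{OP} Olshanetsky M.A. and Perelomov A.M.: Quantum
completely integrable systems connected with semisimple Lie algebras,
{\em Lett.\ Math.\ Phys.} {\bf 2}, 7 (1977)

\bibitem[Se]{Sen} Sen D.: A multispecies Calogero-Sutherland model,
{\em Nucl.\ Phys.\ B} {\bf 479}, 554 (1996)

\bibitem[SAX]{SAX} Stone M., Anduaga I. and Xing L.: The classical
hydrodynamics of the Calogero-Sutherland model, {\tt arXiv:0803.3735}

\bibitem[Su]{Su} Sutherland B.: Exact results for a quantum many-body
problem in one dimension. II, {\em Phys.\ Rev.\ A} {\bf 5}, 1372 (1972)

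\end{thebibliography}
\end{document}
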